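\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pr{\partial_r}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Large outgoing solutions for NLS]{Large global solutions for nonlinear Schr\"odinger equations with outgoing data down to $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55}
\keywords{Nonlinear Schr\"odinger equation, outgoing waves, supercritical data, scattering}

\begin{abstract}
We study the defocusing equation
$$
i\partial_tu+\Delta u=|u|^pu,\qquad x\in\R^d,\quad d\ge3,\quad \tfrac4d<p\le\tfrac4{d-2},
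$$
with large radial data which are $H^1$ near the origin and outgoing away from it. For $p\le2$, which covers every such power when $d\ge4$ and the cubic equation when $d=3$, we prove forward global well-posedness and scattering when the outgoing part is merely in $L^2$. For $d=3$ and $2<p\le4$ we prove the same in $H^s$ with $s>\frac{p-2}{2(p+1)}$, and we show that our local energy bound fails below this exponent. The previous results required $s$ close to $1$ and $p$ close to $\frac4{d-2}$, or $s>\frac56$ for the three-dimensional quintic equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns rough solutions of the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=F(u):=|u|^pu,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $x\in\R^d$, $d\ge3$ and $\frac4d<p\le\frac4{d-2}$. The symmetry $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves the $\dot H^{s_c}$ norm of the data, where
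$$
s_c=\frac d2-\frac2p\in(0,1].
$$
Solutions in $H^1$ conserve the mass and the energy,
$$
\int|u|^2\,dx,\qquad \int\Big(\frac12|\nabla u|^2+\frac1{p+2}|u|^{p+2}\Big)dx.
$$

Let us recall what is known for large data. Scattering in $H^1$ is due to Ginibre and Velo \cite{GV85} when $s_c<1$. When $s_c=1$ and the data are radial, it is due to Bourgain \cite{Bo} and Tao \cite{Tao05}. For the cubic equation in $\R^3$, the range $s>s_c$ was reached by Dodson \cite{Do} for radial data and by Su and Zhao \cite{SZ} in general. For general powers with $s_c<1$, Ma, Miao, Song and Zheng \cite{MMSZ} proved scattering in $H^s$ above a threshold which exceeds $\max\{s_c,\frac12\}$. Below $s_c$ the problem is ill-posed \cite{CCT}, so the data must have some structure. One possibility is randomness; see \cite{SSW} and its references.

A deterministic structure was found by Beceanu, Deng, Soffer and Wu \cite{BDSW}. They split a radial function $f$, which is $H^1$ near the origin and $H^{s_0}$ elsewhere, into outgoing and incoming components $f_\pm$. They proved that the solution with data $f_+$ is global and scatters forward in time, provided $d=3,4,5$, $s_0$ is close to $1$, and $p<\frac4{d-2}$ is close to $\frac4{d-2}$. Bai, Shen and Wu \cite{BSW} treated $d=3$, $p=4$ for $s_0>\frac56$. Lower regularities are allowed in \cite{BDSW3}, under a smallness assumption. To our knowledge, \cite{BDSW,BSW} are the best results for large outgoing data.

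We use the following class of data. Put $\nu=\frac{d-1}2$, and fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\begin{definition}
For $0\le s<1$ and $\varepsilon>0$, the space $X^s_\varepsilon$ consists of the functions
\begin{equation}\label{rep}
f(x)=f_0(x)+\chi(|x|/\varepsilon)\,|x|^{-\nu}g(|x|),
\end{equation}
where $f_0\in H^1(\R^d)$ is radial, $g\in H^s(\R)$ and $\supp\hat g\subset[0,\infty)$. The norm of $f$ is the infimum of $\|f_0\|_{H^1}+\|g\|_{H^s}$ over all such representations.
\end{definition}

This way of selecting outgoing waves goes back to Tao \cite{Tao04}. The class contains the data of \cite{BDSW,BSW}.

\begin{prop}\label{prop:dec}
Let $0\le s<1$, and let $f\in H^s(\R^d)$ be radial and $H^1$ in a neighborhood of the origin. For small $\varepsilon$ one can write $f=f_++f_-$ with $f_+,\overline{f_-}\in X^s_\varepsilon$. If $d=3,4,5$ and $s>0$, the modified outgoing and incoming components of \cite{BDSW} give such a decomposition.
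\end{prop}

Set
$$
s_p=\frac{p-2}{2(p+1)}.
$$
Note that $p>2$ occurs only for $d=3$, and then $s_p\le\frac15$ while $s_c>\frac12$. The main theorem is as follows.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\frac4d<p\le\frac4{d-2}$. Assume that
$$
0\le s<1\quad\text{if }p\le2,\qquad\qquad s_p<s<1\quad\text{if }p>2.
$$
For all $\varepsilon,K>0$ there is $C=C(d,p,s,\varepsilon,K)$ such that the following hold whenever $\|u_0\|_{X^s_\varepsilon}\le K$.
\begin{itemize}
\item[(1)] Problem \eqref{NLS} has a solution $u\in C([0,\infty);H^s)$, and on $[0,\infty)\times\R^d$,
\begin{equation}\label{main1}
\|u\|_{L^\infty_tH^s_x}+\|u\|_{L^2_tL^{\frac{2d}{d-2}}_x}+\big\||u|^p\big\|_{L^1_tL^\infty_x+L^{\frac{d+2}2}_{tx}}\le C.
\end{equation}
It is the only solution in $C_tL^2_x$ for which the last two norms are finite on bounded time intervals.
\item[(2)] For all $t\ge0$ and $\mu\ge1$,
\begin{equation}\label{main2}
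\|\nabla u(t)\|_{L^2(|x|\le\varepsilon/2+\mu t)}\le C\mu.
\end{equation}
In particular, $u(t)\in H^1_{loc}(\R^d)$ for $t>0$.
\item[(3)] On the ball $\|u_0\|_{X^s_\varepsilon}\le K$, the map $u_0\mapsto u$ is Lipschitz from $L^2$ to $L^\infty_tL^2_x$ and continuous from $H^s$ to $L^\infty_tH^s_x$.
\item[(4)] There is $u^+\in H^s$ such that $\|u(t)-e^{it\Delta}u^+\|_{H^1}\to0$ as $t\to+\infty$.
\end{itemize}
If $\overline{u_0}\in X^s_\varepsilon$, the corresponding statements hold backward in time.
\end{thm}

The number $s_p$ cannot be lowered in this statement.

\begin{thm}\label{thm:sharp}
Let $d=3$, $2<p\le4$, $0\le s<s_p$ and $\varepsilon>0$. There are radial Schwartz data tending to zero in $X^s_\varepsilon$ whose solutions $u_N$ satisfy
$$
\sup_{0\le t\le1}\|\nabla u_N(t)\|_{L^2(|x|\le\varepsilon/2)}\to\infty.
$$
\end{thm}

\begin{remark}
(1) Theorem \ref{thm:main} removes the restrictions on $d\ge3$ and $p$ in \cite{BDSW}, and includes the energy-critical power. For $d\ge4$ it reaches $L^2$, which at that power is a full derivative below scaling. For the equation of \cite{BSW} it replaces $\frac56$ by $\frac15$.

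(2) Theorem \ref{thm:sharp} is about the bound \eqref{main2}. We do not claim that existence or uniqueness fails for $s<s_p$, and we leave open the endpoint $s=s_p$ when $p>2$.
\end{remark}

In \cite{BDSW,BSW} one subtracts a free wave and estimates the total energy of the remainder. We estimate instead the energy of the solution itself inside a cone $|x|\lesssim1+\lambda t$, with $\lambda$ large. Waves leaving the cone contribute a flux of favorable sign, however rough they are. Only the entering waves need to be bounded in $H^1$.

Outside the cone, $U=r^\nu u$ solves a one-dimensional equation. The term $|U|^pU$ can turn a positive frequency into the frequency $-N$ only through frequencies $\gtrsim N$ of $|U|^p$. The density $|U|^2$ gains half a derivative, and the transversality of the two waves gains another half. This is why the reflected wave is in $H^1$ for $L^2$ data when $p\le2$; see Proposition \ref{prop:nl}.

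Several known devices enter the proof. The energy we use is a localization of the pseudo-conformal energy \cite{GV79}, normalized as in Nakanishi's Morawetz estimate \cite{Na}. The sign of its flux is Kato's smoothing mechanism \cite{Ka}. The bilinear estimate is that of Ozawa and Tsutsumi \cite{OT}. Our test functions are the $U^2$ atoms of Koch and Tataru (see \cite{HHK}), and we use time intervals whose length depends on the frequency, as in \cite{BGT}. At the energy-critical power we rely, like \cite{BSW}, on the $H^1$ theory and a perturbation argument.

\medskip
\textbf{Organization of the paper.} Section 2 collects notation and known estimates. Proposition \ref{prop:dec} is proved in Section 3. Section 4 bounds the incoming flux of free waves and of waves generated by the nonlinearity. The two theorems are proved in Section 5.

\section{Preliminary}

\subsection{Some notations}
Implicit constants may depend on $d,p,s$ and on fixed cutoffs. We put
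$$
a=\nu p>1,\qquad \delta=\frac{dp}2-2>0,\qquad c_d=\nu(\nu-1).
$$
The spectrum of a function is the support of its spatial Fourier transform. On $\R$, we write $\Pi_\pm$ for the projections onto $\pm\xi>0$, and
$$
\|f\|_*=\|f\|_{L^2}+\|\pr\Pi_-f\|_{L^2}.
$$
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing in space or in space-time, and $f^z=f(\cdot-z)$ for a spatial translate. For functions on $I\times\R$ we set
$$
\|Y\|_{S^s(I)}=\|Y\|_{L^\infty_tH^s_r}+\|(i\partial_t+\pr^2)Y\|_{L^1_tH^s_r}.
$$
Finally, $\mathcal Z$ denotes $L_{tx}^{2(d+2)/(d-2)}$.

\subsection{Some basic lemmas}
For $0<s<1$ we have
\begin{equation}\label{diff}
\|f\|_{H^s(\R^n)}^2\sim\|f\|_{L^2}^2+\int_{|z|\le1}\|f-f^z\|_{L^2}^2\frac{dz}{|z|^{n+2s}}.
\end{equation}
Hence multiplication by a bounded Lipschitz function, and composition with a Lipschitz map fixing $0$, are bounded on $H^s$ for $0\le s\le1$. In particular, $\|F(f)\|_{H^s}\lesssim\|f\|_{L^\infty}^p\|f\|_{H^s}$.

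The maps $f\mapsto\chi(r/\varepsilon)r^\nu f(r)$ and $g\mapsto\chi(|x|/\varepsilon)|x|^{-\nu}g(|x|)$ are bounded between $H^s_{rad}(\R^d)$ and $H^s(\R)$ for $0\le s\le1$. This is clear for $s=0,1$ and follows in general by interpolation.

We also need the usual iteration lemma of elliptic theory.

\begin{lem}\label{lem:iter}
Let $\Lambda\ge0$ be bounded on $[y,2y]$. If $\Lambda(\rho)\le\frac18\Lambda(\rho')+B(\rho-\rho')^{-2}$ whenever $y\le\rho'<\rho\le2y$, then $\Lambda(2y)\lesssim By^{-2}$.
\end{lem}
\begin{proof}
Iterate along $\rho_k=(1+2^{-k})y$.
\end{proof}

\subsection{Linear Schr\"odinger operator}
A pair $(q,r)$ is admissible in $\R^n$, $n\neq2$, if $q,r\ge2$ and $\frac2q+\frac nr=\frac n2$. We use the Strichartz estimates \cite{KT} freely. The local smoothing estimate \cite{CS}, rescaled, states that for $\theta\in C_c^\infty(\R^n)$, $R\ge1$ and $|I|\le R$,
\begin{equation}\label{ls}
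\|\theta(x/R)e^{it\Delta}f\|_{L^2_t(I;H^{1/2})}\lesssim R^{1/2}\|f\|_{L^2}.
\end{equation}
By duality and the Christ--Kiselev lemma \cite{CK}, if $G$ is supported in $I\times\{|x|\le10R\}$, $t_0\in I$, and $(q,r)$ is admissible with $q>2$, then
\begin{equation}\label{dls}
\Big\|\int_{t_0}^te^{i(t-t')\Delta}G(t')\,dt'\Big\|_{L^q_tL^r_x}\lesssim R^{1/2}\|G\|_{L^2_tH^{-1/2}_x}.
\end{equation}

\begin{lem}
On $I\times\R$ we have $\|Y\|_{L^6_{tr}}\lesssim\|Y\|_{S^0}$, and
\begin{align}
\|Y\overline W\|_{L^2_t\dot H^{1/2}_r}&\lesssim\|Y\|_{S^0}\|W\|_{S^0},\label{bil}\\
\|Y\|_{L^{2p+2}_{tr}}&\lesssim\|Y\|_{S^{s_p}}\qquad(p>2),\label{2p2}\\
\|Y\|_{L^4_tL^\infty_r}^4&\lesssim\|Y\|_{L^\infty_tL^2_r}^3\|Y\|_{S^0}.\label{L4}
\end{align}
\end{lem}
\begin{proof}
By Duhamel's formula and Minkowski's inequality, the first three bounds reduce to free waves. Then \eqref{bil} is the identity of \cite{OT}, and the other two follow from the Strichartz and Sobolev inequalities. For \eqref{L4}, let $m=\|Y\|_{L^\infty_tL^2_r}$. Divide $I$ into $O(\|Y\|_{S^0}/m)$ intervals on which $(i\partial_t+\pr^2)Y$ has $L^1_tL^2_r$ norm at most $m$. Each interval contributes $O(m^4)$.
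\end{proof}

We call $L^\alpha_tL^\beta_x(I\times\R^d)$ a \emph{potential space} if $1\le\alpha<\infty$ and $\frac2\alpha+\frac d\beta=2$. Examples are $L^1_tL^\infty_x$ and $L^{(d+2)/2}_{tx}$.

\begin{lem}\label{lem:pot}
Let $V$ belong to a finite sum of potential spaces. Suppose that $z\in C_tL^2_x\cap L^2_{t,loc}L^{2d/(d-2)}_x$ satisfies $|(i\partial_t+\Delta)z-G|\le V|z|$. Let $z_1$ solve $(i\partial_t+\Delta)z_1=G$ with $z_1(t_0)=z(t_0)$. If $\|z_1\|_{L^q_tL^r_x}\lesssim_qb$ for all admissible pairs with $q>2$, then the same is true of $z$, with constants depending also on the norm of $V$. If $G=0$, the case $q=2$ is included.
\end{lem}
\begin{proof}
To each potential space associate the admissible pair given by $\frac2q=1-\frac1\alpha$ and $\frac2r=1-\frac1\beta$. Then $q>2$ and $\|Vz\|_{L^{q'}_tL^{r'}_x}\le\|V\|_{L^\alpha_tL^\beta_x}\|z\|_{L^q_tL^r_x}$. Divide $I$ into a bounded number of intervals on which every piece of $V$ is small, and apply the Strichartz estimates to $z-z_1$ on them successively.
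\end{proof}

\subsection{Solutions in the energy space}
Radial $H^1$ data give global solutions of \eqref{NLS}; see \cite{Caz} for $s_c<1$. For $s_c=1$, the $\mathcal Z$ norm of a radial solution is bounded by a function of its initial $\dot H^1$ norm \cite{Bo,Tao05}. The stability theorem (\cite{TV}, \cite[Theorem 3.8]{KV}) says that an approximate solution, bounded in $L^\infty_t\dot H^1_x\cap\mathcal Z$ and with sufficiently small error, is close in $\mathcal Z$ to the exact solution with the same data. Together these give the following statement.

\begin{lem}\label{lem:crit}
Let $p=\frac4{d-2}$. For each $E_0$ there are $L_0,\eta_0>0$ with the following property. If $J$ is a compact interval, $\tilde u\in C(J;H^1)$ is radial, and on $J\times\R^d$
$$
\|\nabla\tilde u\|_{L^\infty_tL^2_x}\le E_0,\quad \|\tilde u\|_{\mathcal Z}\le L_0+2,\quad
\big\|\nabla\big[(i\partial_t+\Delta)\tilde u-F(\tilde u)\big]\big\|_{L_{tx}^{\frac{2(d+2)}{d+4}}}\le\eta_0,
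$$
then $\|\tilde u\|_{\mathcal Z}\le L_0$.
\end{lem}

If the radial datum is in $H^2$, then $u\in L^\infty_{loc}H^2$ and $u_t\in L^\infty_{loc}L^2$. Indeed, on bounded intervals $|u|^p$ and $|u_0|^p$ lie in potential spaces. Lemma \ref{lem:pot}, applied to $u-u_0$ and then to $u(\cdot+h)-u$, bounds $u_t$ in $L^2$. Difference quotients in the equation $-\Delta u+F(u)=iu_t$ and the monotonicity of $F$ then bound $u$ in $H^2$. This regularity justifies the identities of Section 5.

\section{The incoming/outgoing waves}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Choose $\varepsilon$ so that $f$ is $H^1$ on $\{|x|<5\varepsilon\}$, and put $g_f=\chi(r/2\varepsilon)r^\nu f\in H^s(\R)$. Then
\begin{equation}\label{split}
f=\big(1-\chi(r/2\varepsilon)\big)f+\chi(r/\varepsilon)r^{-\nu}\Pi_+g_f+\chi(r/\varepsilon)r^{-\nu}\Pi_-g_f.
\end{equation}
Taking the last term as $f_-$ proves the first assertion. Formula \eqref{split} also shows that $f$ itself is in $X^s_\varepsilon$ as soon as $\Pi_-g_f\in H^1$.

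We apply this criterion to the component $f_+$ of \cite{BDSW}, normalized by $\varepsilon_0=1$ as there. By \cite[Proposition 3.11, Lemmas 3.12 and 4.2, Corollary 3.15]{BDSW}, $f_+$ is in $H^s$ and is $H^1$ on $\{|x|<\frac14\}$. Moreover, it differs by an $H^1$ function from a function $f_1$ of the form
$$
r^\nu f_1(r)=r^2\int_0^\infty\mathcal J(\rho r)\rho^\nu\gamma(\rho)\,d\rho,
$$
where $\gamma\in L^2$ vanishes near $0$. The kernel $\mathcal J$, called $J-K$ there, is smooth, and for large $z$ it equals
$$
\int_0^1e^{2\pi izy}(1-y^2)^{\frac{d-3}2}dy+\frac1{2\pi iz}-\frac{d-3}{(2\pi iz)^3}.
$$
The last two terms cancel the contribution of the endpoint $y=0$ up to $O(z^{-5})$. Expanding at $y=1$, we get for $z\gtrsim1$
$$
\mathcal J(z)=e^{2\pi iz}\sum_{k=0}^3c_kz^{-\nu-k}+O(z^{-5}),
$$
and the derivative of the remainder is also $O(z^{-5})$. Since $\nu\le2$, the Cauchy--Schwarz inequality shows that the remainder contributes an $H^1$ function to $g_{f_1}$.

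Each of the other terms is the product of $\chi(r/2\varepsilon)r^{2-\nu-k}$ and an $L^2$ function with spectrum in $[c,\infty)$, for some $c>0$. The Fourier transform of the first factor is smooth and rapidly decreasing away from $0$. So $\Pi_-g_{f_1}\in H^1$, and $f_+\in X^s_\varepsilon$. Complex conjugation exchanges the two components of \cite{BDSW}, which gives the claim for $f_-$.
\end{proof}

\section{Estimates on the incoming part of the linear flow}

All functions in this section are defined for $r\in\R$.

\subsection{The incoming flux of free waves}
Fix $\psi\in C_c^\infty(\R)$, positive on $(3,8)$ and zero elsewhere. For $t\ge1$ define
\begin{gather*}
L(t)Y=\psi(r/t)e^{-ir^2/4t}\Big(\pr-\frac{ir}{2t}-\frac\nu r\Big)Y,\\
\Phi_I(Y)=\Big(\int_I\|\Pi_-L(t)Y(t)\|_{\dot H^{1/2}}^2\frac{dt}t\Big)^{1/2}.
\end{gather*}
Lemma \ref{lem:id} will show that $\Phi_I^2$ measures the energy entering the cone $r\lesssim t$.

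\begin{lem}\label{lem:free}
We have $\Phi_{[1,\infty)}(e^{it\pr^2}f)\lesssim\|f\|_*$. Moreover, if $1\le t'\le t$ and $\supp f\subset[t',2t']$, then
\begin{equation}\label{left}
\|\Pi_-L(t)e^{i(t-t')\pr^2}f\|_{\dot H^{1/2}}\lesssim t^{-3/2}\|f\|_{L^2}.
\end{equation}
\end{lem}
\begin{proof}
The unitary operators $\mathcal D_tg(r)=t^{-1/2}e^{ir^2/4t}g(r/t)$ satisfy
\begin{equation}\label{lens}
e^{i(t-t')\pr^2}\mathcal D_{t'}=\mathcal D_te^{i\sigma\partial_y^2},\qquad\sigma=\frac1{t'}-\frac1t\in[0,1].
\end{equation}
The $\dot H^{1/2}(\R)$ norm is dilation invariant, and $d\sigma=dt/t^2$. So \eqref{lens} with $t'=1$ and \eqref{ls} give, for $b\in C_c^\infty$,
$$
\int_1^\infty\big\|b(r/t)e^{-ir^2/4t}e^{it\pr^2}f\big\|_{\dot H^{1/2}}^2\frac{dt}t\lesssim\|f\|_{L^2}^2.
$$
Taking $b=\psi,\ y\psi,\ \psi/y$, we get $\Phi_{[1,\infty)}(e^{it\pr^2}f)\lesssim\|f\|_{H^1}$. This handles the part of $f$ with spectrum in $(-\infty,10]$.

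For the same functions $b$, non-stationary phase shows that the Fourier transform of $b(r/t)e^{-ir^2/4t}$ is $O(t^{-2}|\zeta|^{-3})$ at $\zeta\le-10$. If $\xi<0$ and $\eta\ge10$, then $\zeta=\xi-\eta\le-10$ and $|\xi|,|\eta|\le|\zeta|$. By Young's inequality, $\|\Pi_-L(t)Y\|_{\dot H^{1/2}}\lesssim t^{-2}\|Y\|_{L^2}$ when $Y$ has spectrum in $[10,\infty)$. This proves the first assertion.

By \eqref{lens}, the bound \eqref{left} is equivalent to
$$
\big\|\Pi_-\big[\psi\,(\partial_y-\nu/y)e^{i\sigma\partial_y^2}g\big]\big\|_{\dot H^{1/2}}\lesssim\|g\|_{L^2},\qquad\supp g\subset[1,2].
$$
Let $\vartheta$ be smooth, equal to $1$ for $\eta\le-1$ and to $0$ for $\eta\ge0$. Split $\hat g=\vartheta\hat g+(1-\vartheta)\hat g$. The second part is acceptable by Young's inequality, because $|\xi|+|\eta|\lesssim1+|\xi-\eta|$ for $\xi<0$, $\eta\ge-1$. The evolution of the first part is the convolution of $g$ with
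$$
k(z)=\frac1{2\pi}\int e^{i(z\eta-\sigma\eta^2)}\vartheta(\eta)\,d\eta,
$$
and only $1\le z\le7$ matters. The phase $\phi$ satisfies $\phi'=z+2\sigma|\eta|\ge1$ and $|\phi''|\lesssim\phi'/(1+|\eta|)$. Each integration by parts therefore gains $(1+|\eta|)^{-1}$. So $k$ and its derivatives are bounded on $[1,7]$, uniformly in $\sigma$, and \eqref{left} follows.
\end{proof}

\subsection{Inhomogeneous estimates}
For the rest of this section, let $1\le T\le R$ and let $I\subset[T,2T]$ be an interval. The letter $N$ runs over $1,2,4,\dots$. An \emph{$N$-atom} is a finite sum
$$
\varphi=\sum_n1_{J_n}(t)e^{it\pr^2}\varphi_n,
$$
where the intervals $J_n\subset I$ are disjoint, $\sum\|\varphi_n\|_{L^2}^2\le1$, and each $\varphi_n$ has spectrum in $[-2N,-N/2]$. Plancherel's identity in $t$ and \eqref{bil}, applied on each $J_n$, give
\begin{equation}\label{atom}
\|\varphi\|_{L^\infty_rL^2_t}\lesssim N^{-1/2},\qquad\|W\overline\varphi\|_{L^2_{tr}}\lesssim N^{-1/2}\|W\|_{S^0(I)},
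\end{equation}
provided the spectrum of $W$ avoids $(-4N,-N/4)$.

For $G$ supported in $I\times[-10R,10R]$, let $n_N(G)$ be the supremum of $|\langle G,\varphi\rangle|$ over all $N$-atoms, and put
$$
[G]=\|G\|_{L^1_tL^2_r}+\Big(\sum_NN^2n_N(G)^2\Big)^{1/2}.
$$
We will use the following elementary fact. If $f$ has spectrum in $|\xi|\sim N$ and $\theta\in C_c^\infty$, then $\theta(r/R)f$ has spectrum in $|\xi|\sim N$ up to an error $O(N^{-2}\|f\|_{L^2})$ in $H^2$, uniformly for $R\ge1$.

\begin{lem}\label{lem:inh}
For such $G$,
\begin{equation}\label{easy}
[G]\lesssim\|G\|_{L^1_tH^1_r},\qquad[G]\lesssim R^{1/2}\|G\|_{L^2_tH^{1/2}_r}.
\end{equation}
Moreover, $Z(t)=\int_T^te^{i(t-t')\pr^2}G(t')\,dt'$ satisfies
\begin{equation}\label{duh}
\sup_{t\ge T}\|Z(t)\|_*\lesssim[G],\qquad\Phi_{[T,\infty)}(Z)\lesssim(R/T)^{1/2}[G].
\end{equation}
\end{lem}
\begin{proof}
The first bound in \eqref{easy} follows from Minkowski's inequality. For the second, insert $\theta(r/R)$ in the pairing, with $\theta=1$ on $[-10,10]$. The fact above and \eqref{atom} give
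$$
n_N(G)\lesssim(R/N)^{1/2}\|G_N\|_{L^2_{tr}}+N^{-2}\|G\|_{L^1_tL^2_r},
$$
where $G_N$ is the part of $G$ with $|\xi|\sim N$. Now sum in $N$.

For \eqref{duh}, choose a smooth dyadic family of multipliers $Q_N$, with symbols supported in $[-2N,-N/2]$ and with sum $1$ on $(-\infty,-1]$. We have $\|(1-\sum Q_N)G\|_*\lesssim\|G\|_{L^2}$, so this part of $G$ is handled by Lemma \ref{lem:free} and Minkowski's inequality. By duality, $\|Q_NZ(t)\|_{L^2}\lesssim n_N(G)$. This proves the first bound. Since $Z$ is a free wave for $t\ge2T$, it also bounds $\Phi_{[2T,\infty)}(Z)$.

It remains to treat $\sum Q_NZ$ on $[T,2T]$. Let $\theta_T=\theta(r/T)$, where now $\theta\in C_c^\infty(-20,20)$ equals $1$ on $[0,16]$. The coefficients of $L(t)$ are uniformly bounded and Lipschitz. By almost orthogonality,
\begin{equation}\label{ao}
\Big\|L(t)\sum_NQ_NZ\Big\|_{H^{1/2}}^2\lesssim\Big\|\theta_T\sum_NQ_NZ\Big\|_{H^{3/2}}^2\lesssim\sum_NN^3\|\theta_TQ_NZ\|_{L^2}^2+[G]^2.
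\end{equation}
Put $\ell=60R/N$ and write $Q_NZ=Z'+Z''$, where $Z'$ comes from the times $t'\in[t-\ell,t]$. For fixed $t$, the intervals $(t+(n-1)\ell,t+n\ell)$ are disjoint. Hence, by duality,
$$
\int\|Z'(t)\|_{L^2}^2dt=\int_0^\ell\sum_n\|Z'(t+n\ell)\|_{L^2}^2dt\lesssim\frac RN\,n_N(G)^2.
$$
In $\theta_TZ''$ we have $\tau=t-t'\ge\ell$ and $|r-r'|\le30R$. Thus $|r-r'-2\tau\xi|\ge\tau N/2$ on the support of the symbol. By non-stationary phase, the kernel of $e^{i\tau\pr^2}Q_N$ is $O(N(NR)^{-3})$ there. It follows that $\|\theta_TZ''(t)\|_{L^2}\lesssim N^{-2}\|G\|_{L^1_tL^2_r}$. Integrating \eqref{ao} against $dt/t$ over $[T,2T]$ finishes the proof.
\end{proof}

\subsection{Smoothing of the reflected wave}
The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:nl}
Let $s=0$ if $p\le2$, and $s_p<s<\frac14$ if $2<p\le4$. Let $m\in C^1(\R)$ be supported in $[-10R,10R]$, with $|m|+R|m'|\le1$. Suppose that on $I\times\R$
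$$
1+\|Y\|_{S^s}\le H,\qquad\sup_t\|Y(t)\|_*\le B,\qquad\|Y\|_{L^4_tL^\infty_r}^4\le\Lambda.
$$
Then $[mY]\lesssim RH$, and there is $c=c(p,s)>0$ such that
$$
[mF(Y)]\lesssim T^{1-\frac p4}\Lambda^{\frac p4}B+
\begin{cases}R^{1-\frac p2}T^{\frac14}H^3,&p\le2,\\ \Lambda^cH^{p+1},&p>2.\end{cases}
$$
\end{prop}
\begin{proof}
Let $\Theta$ be a $1$-Lipschitz map with $\Theta(0)=0$. By \eqref{easy} and \eqref{ls}, with $\theta=1$ on $[-10,10]$,
\begin{equation}\label{lip}
[m\Theta(Y)]\lesssim R^{1/2}\|\theta(r/R)Y\|_{L^2_tH^{1/2}_r}\lesssim RH.
\end{equation}
This contains the first assertion.

Let $\tilde Q_N$ be a smooth dyadic multiplier whose symbol is $1$ on $[-4N,-N/4]$ and is supported in $[-8N,-N/8]$. By the H\"older and Minkowski inequalities,
\begin{equation}\label{bad}
\|F(Y)\|_{L^1_tL^2_r}+\Big(\sum_NN^2\Big(\int_I\|Y\|_{L^\infty}^p\|\tilde Q_NY\|_{L^2}\,dt\Big)^2\Big)^{1/2}\lesssim T^{1-\frac p4}\Lambda^{\frac p4}B.
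\end{equation}
Fix $N$ and an $N$-atom $\varphi$, and set $W=Y-\tilde Q_NY$. Then $\overline W\varphi$ has spectrum in $|\xi|\ge N/4$. Also, \eqref{atom} applies to $W$, to its translates, and to their Littlewood--Paley pieces.

\medskip\noindent\textbf{The case $p\le2$.} Write
$$
F(z)=\min\{|z|^p,R^{-p/2}\}z+\gamma(|z|^2)z,\qquad\gamma(\rho)=(\rho^{p/2}-R^{-p/2})_+.
$$
The first term has Lipschitz constant $O(R^{-p/2})$, so \eqref{lip} bounds its contribution by $R^{1-p/2}H$. Since $p\le2$, the function $\gamma$ has Lipschitz constant at most $R^{1-p/2}$. By \eqref{bil} and $\|Y\|_{L^4_{tr}}^2\lesssim T^{1/4}H^2$, the function $V=m\gamma(|Y|^2)$ obeys
$$
\|V\|_{L^2_tH^{1/2}_r}\lesssim R^{1-\frac p2}T^{\frac14}H^2.
$$
The term $V\tilde Q_NY$ is covered by \eqref{bad}. If $V_{\ge N/4}$ denotes the part of $V$ with $|\xi|\ge N/4$, then
$$
|\langle VW,\varphi\rangle|=|\langle V_{\ge N/4},\overline W\varphi\rangle|\lesssim N^{-1/2}H\|V_{\ge N/4}\|_{L^2_{tr}}.
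$$
As $\sum_NN\|V_{\ge N/4}\|_{L^2}^2\lesssim\|V\|_{H^{1/2}}^2$, this case is complete.

\medskip\noindent\textbf{The case $p>2$.} The difference $F(Y)-F(W)$ is covered by \eqref{bad}. With $\epsilon=s-s_p$, it is enough to show that
\begin{equation}\label{goal}
|\langle m|W|^p,\overline W\varphi\rangle|\lesssim N^{-1-\epsilon}\Lambda^cH^{p+1}.
\end{equation}
In this proof $\|\cdot\|_q$ is a space-time norm, and $W=\sum_{L\ge1}W_L$ is the inhomogeneous Littlewood--Paley decomposition. Set
$$
n=3(p+1),\qquad\frac1q=\frac12-\frac{p-2}n=\frac12-\frac{2s_p}3,
$$
so that $2<q<3$. We claim that for all $z\in\R$,
\begin{align}
\big\||W|^2-|W^z|^2\big\|_q&\lesssim|z|^{\frac12+\epsilon}H^2,\label{c1}\\
\big\||W^z|^{p-1}\varphi\big\|_{q'}&\lesssim N^{-\frac12}\Lambda^cH^{p-1}.\label{c2}
\end{align}

For \eqref{c1}, let $P_M$, $M\in2^\Z$, be the homogeneous Littlewood--Paley projections. It suffices to prove
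\begin{equation}\label{c1b}
\|P_M|W|^2\|_q\lesssim M^{-\frac12-\epsilon}H^2
\end{equation}
and to sum with the weights $\min\{1,M|z|\}$. Interpolation between \eqref{bil} and the $L^3$ bound for a product gives
$$
\|P_M(Y'\overline{Y''})\|_q\lesssim M^{-\frac12+2s_p}\|Y'\|_{S^0}\|Y''\|_{S^0}.
$$
This proves \eqref{c1b} for $M\le64$. For larger $M$, let $W_{hi}=\sum_{L>M/16}W_L$. The same estimate bounds $P_M|W_{hi}|^2$ by $M^{-1/2-2\epsilon}H^2$, and $P_M|W-W_{hi}|^2=0$. For $L\le M/16$, \eqref{bil} and Bernstein's inequality give
$$
\|P_M(W_{hi}\overline{W_L})\|_2\lesssim M^{-\frac12}(ML)^{-s}H^2,\qquad\|P_M(W_{hi}\overline{W_L})\|_6\lesssim L^{\frac12}(ML)^{-s}H^2.
$$
Interpolating with weight $2s_p$ on the second bound yields $M^{-1/2}(ML)^{-\epsilon}H^2$ in $L^q$. Summation in $L$ proves \eqref{c1b}.

For \eqref{c2}, we have the two bounds
$$
\|W_L\|_n\lesssim L^{\frac12-\frac3n-s}H,\qquad\|W_L\|_n\lesssim L^{\frac12-\frac3n}\Lambda^{\frac1n}H.
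$$
Both follow by interpolating between $L^\infty$ and $L^6$. For the second we use $\|W_L\|_6^6\lesssim\Lambda H^2$. By H\"older's inequality and \eqref{atom},
$$
\big\||W_L^z|^{p-1}\varphi\big\|_{q'}\le\|W_L\|_n^{p-2}\|W_L^z\varphi\|_2\lesssim\|W_L\|_n^{p-2}N^{-\frac12}L^{-s}H.
$$
With the first bound, the power of $L$ on the right is
$$
(p-2)\Big(\frac12-\frac3n-s\Big)-s=-(p-1)\epsilon.
$$
It remains negative if we use a geometric mean of the two bounds with a small weight on the second, and this produces the factor $\Lambda^c$. The triangle inequality for $\sum_LW_L^z|\varphi|^{1/(p-1)}$ in $L^{(p-1)q'}$ now gives \eqref{c2}.

Finally, let $k_N(z)=Nk(Nz)$, where $k$ is a Schwartz function with integral $1$ and spectrum in $(-\frac14,\frac14)$. In \eqref{goal} we may replace $m|W|^p$ by
$$
\int k_N(z)\big(m|W|^p-m^z|W^z|^p\big)\,dz.
$$
The expression in parentheses is bounded by a constant times
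$$
(|W|+|W^z|)^{p-2}\Big(\big||W|^2-|W^z|^2\big|+R^{-1}|z||W|^2\Big).
$$
Also $\|W\|_{2q}^2\lesssim T^{1/4}H^2\le RH^2$, since $4<2q<6$. By \eqref{c1} and \eqref{c2}, the left side of \eqref{goal} is at most a constant times
$$
N^{-\frac12}\Lambda^cH^{p+1}\int|k_N(z)|\big(|z|^{\frac12+\epsilon}+|z|\big)\,dz.
$$
This proves \eqref{goal}.
\end{proof}

\section{Proof of the theorems}

By scaling we may take $\varepsilon=8$. In Sections 5.1--5.4 we prove a priori estimates for data $u_0\in H^2$ with $\|u_0\|_{X^s_8}\le K$. For these we may decrease $s$, so we assume that $s$ is as in Proposition \ref{prop:nl}. Implicit constants may now depend on $K$, but never on a higher norm of $u_0$.

\subsection{Definition of the localized energy}
For $\lambda\ge1$ and $t\ge\lambda$, put
$$
v(t,x)=\lambda^{-d/2}u\big(\lambda^{-2}(t-\lambda),\lambda^{-1}x\big),\qquad U=r^\nu v.
$$
The cone $r\le t$ corresponds to $|x|\le1+\lambda t$ in the original variables. We have $\|v(t)\|_{L^2}\lesssim1$, and
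\begin{equation}\label{eqU}
(i\partial_t+\Delta)v=\lambda^\delta F(v),\qquad(i\partial_t+\pr^2)U=\kappa F(U)+c_dr^{-2}U,
\end{equation}
where
$$
\kappa(r)=\lambda^\delta r^{-a}=(\lambda/r)^\delta r^{\frac p2-2}.
$$
Let $D=\nabla-\frac{ix}{2t}$ and $\Psi(y)=\int_y^\infty\psi^2$. Define $h(t)=L(t)U(t)$ and
$$
E(t)=\int_0^\infty\Psi(r/t)\Big(\frac12|Dv|^2+\frac{\lambda^\delta}{p+2}|v|^{p+2}\Big)r^{d-1}dr.
$$
Since $u_0=f_0$ on $|x|\le8$, we have $E(\lambda)\lesssim1$ uniformly in $\lambda$. Since $\Psi\gtrsim1$ on $[0,7]$,
\begin{equation}\label{loc}
\|v(t)\|_{H^1(|x|\le7t)}+\|U(t)\|_{H^1(t/2,7t)}\lesssim1+E(t)^{1/2}.
\end{equation}

\begin{lem}\label{lem:id}
For almost every $t\ge\lambda$,
$$
tE'+2E+\|h\|_{\dot H^{1/2}}^2\le2\|\Pi_-h\|_{\dot H^{1/2}}^2+\|h\|_{L^2}\|\psi(r/t)\kappa F(U)\|_{L^2}.
$$
\end{lem}
\begin{proof}
Write $v(t,x)=t^{-d/2}e^{i|x|^2/4t}\tilde v(t,x/t)$. Then
\begin{gather*}
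i\tilde v_t+t^{-2}\Delta\tilde v=\lambda^\delta t^{-dp/2}F(\tilde v),\\
E=\int_0^\infty\Psi(y)\Big(\frac{|\tilde v_y|^2}{2t^2}+\frac{\lambda^\delta t^{-dp/2}}{p+2}|\tilde v|^{p+2}\Big)y^{d-1}dy.
\end{gather*}
As $dp/2>2$, differentiating the powers of $t$ contributes at most $-2E/t$ to $E'$. After an integration by parts, the rest is $t^{-2}\operatorname{Re}\int\psi^2\tilde v_y\overline{\tilde v_t}\,y^{d-1}dy$. We insert the equation and use $h(t,ty)=t^{-3/2}\psi(y)y^\nu\tilde v_y$. The expression becomes
$$
-\frac1t\operatorname{Im}\int\bar h\,\pr h\,dr+\frac1t\operatorname{Im}\int\bar h\,\psi(r/t)e^{-ir^2/4t}\kappa F(U)\,dr.
$$
Finally, $\operatorname{Im}\int\bar h\,\pr h\,dr=\|h\|_{\dot H^{1/2}}^2-2\|\Pi_-h\|_{\dot H^{1/2}}^2$.
\end{proof}

Our aim is to bound
$$
\mathcal A(t_1)=\sup_{[\lambda,t_1]}E+\int_\lambda^{t_1}\big(E+\|h\|_{\dot H^{1/2}}^2\big)\frac{dt}t.
$$

\begin{prop}\label{prop:E}
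There are $A$ and $\lambda_0$, depending only on $d,p,s,K$, such that $\mathcal A(\infty)\le A$ for every $\lambda\ge\lambda_0$.
\end{prop}

The function $\mathcal A$ is continuous and $\mathcal A(\lambda)\lesssim1$. So it suffices to assume
\begin{equation}\label{boot}
\mathcal A(t_1)\le2A
\end{equation}
for some finite $t_1$ and to deduce $\mathcal A(t_1)\le A$. We do this in the next two subsections.

For $j\ge0$ we write $T=2^j\lambda$ and $I_j=[T,2T]\cap[\lambda,t_1]$. The symbol $o_j$ stands for any quantity bounded by $\eta(\lambda)2^{-cj}$, where $c>0$ and $\eta(\lambda)\to0$ as $\lambda\to\infty$. Here $c$ and the function $\eta$ depend only on $d,p,s,K,A$. Multiplication by $C(A)(1+j)^C$ preserves this property.

If $\vartheta$ is a cutoff, then $\vartheta(r/t)U$ satisfies
\begin{equation}\label{cut}
\begin{gathered}
(i\partial_t+\pr^2)(\vartheta U)=\vartheta\kappa F(U)+c_dr^{-2}\vartheta U+S_\vartheta,\\
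S_\vartheta=\frac2t\vartheta'(r/t)\Big(\pr-\frac{ir}{2t}\Big)U+\frac1{t^2}\vartheta''(r/t)U.
\end{gathered}
\end{equation}

\subsection{Space-time estimates outside the cone}
When $p=4$, the one-dimensional equation is mass-critical. We then need the following lemma, which exploits the fact that the mass has no time to concentrate. It is stated in the original variables.

\begin{lem}\label{lem:quintic}
Let $d=3$, $p=4$ and $\mathcal U=ru$. Given $B,\gamma>0$, the following holds for $\lambda\ge\lambda_1(K,B,\gamma)$. If $\tau\le B/\lambda$ and $\|\nabla u(t)\|_{L^2(|x|\le1)}\le B\lambda$ on $[0,\tau]$, then
$$
\int_0^\tau\|\mathcal U(t)\|_{L^\infty(r\ge1)}^4dt\le\gamma.
$$
\end{lem}
\begin{proof}
Let $\eta$ be a small absolute constant, and let $y^*\le\frac14$ be chosen below. By Hardy's inequality, the sum of $y^{-2}\|\mathcal U(0)\|_{L^2(0,4y)}^2$ over dyadic $y\le\frac14$ is $O(1)$. Hence there is $y\in[y_*,y^*]$, with $y_*=y_*(K,y^*)>0$, such that $\|\mathcal U(0)\|_{L^2(0,4y)}\le\eta y$. Cutting off and mollifying, and using $s>0$, we find $b$ supported in $[2y,\infty)$ with
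$$
\|\mathcal U(0)-b\|_{L^2(0,\infty)}\le2\eta y,\qquad\|b\|_{H^2}\le C(K,y^*).
$$
Below, $o(1)$ refers to $\lambda\to\infty$ with $K,B,y^*$ fixed.

Set $\Lambda(\rho)=\int_0^\tau\|\mathcal U\|_{L^\infty(r\ge\rho)}^4dt$. By continuity in $\tau$, it suffices to show that $\Lambda(2y)\le1$ implies $\Lambda(2y)\le\min\{\gamma,\frac12\}$. Under this assumption, the equation $(i\partial_t+\pr^2)\mathcal U=r^{-4}F(\mathcal U)$ gives
$$
|\langle\mathcal U(t)-\mathcal U(0),b\rangle|\lesssim\tau\|b''\|_{L^2}+y^{-4}\|b\|_{L^\infty}\tau^{1/4}\Lambda(2y)^{3/4}=o(1).
$$
By mass conservation, $\|\mathcal U(t)-b\|_{L^2}^2=\|\mathcal U(0)-b\|_{L^2}^2+o(1)$. Thus $\|\mathcal U(t)-b\|_{L^2}\le3\eta y$ on $[0,\tau]$.

Let $y\le\rho'<\rho\le2y$, and let $\vartheta(r)$ pass from $0$ to $1$ on $[\rho',\rho]$. The function $Y=\vartheta\mathcal U-b=\vartheta(\mathcal U-b)$ has $L^\infty_tL^2_r$ norm at most $3\eta y$, and
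$$
(i\partial_t+\pr^2)Y=\vartheta r^{-4}F(\mathcal U)+2\vartheta'\mathcal U_r+\vartheta''\mathcal U-b''.
$$
We have $|\mathcal U|^5\le|\mathcal U|^4|\mathcal U-b|+|\mathcal U|^4|b|$, and $\|\mathcal U_r\|_{L^2(0,1)}\lesssim1+B\lambda$ by Hardy's inequality. So the $L^1_tL^2_r$ norm of the right side is at most
$$
3\eta y^{-3}\Lambda(\rho')+o(1)\big(1+\Lambda(\rho')\big)+C(K,B)(\rho-\rho')^{-2}.
$$
Now \eqref{L4} and $\tau\|b\|_{L^\infty}^4=o(1)$ give, with an absolute constant $C_1$ and for large $\lambda$,
$$
\Lambda(\rho)\le\big(C_1\eta^4+o(1)\big)\Lambda(\rho')+C(K,B)y^3(\rho-\rho')^{-2}.
$$
Since $u\in L^\infty_tH^1_x$, the number $\Lambda(y)$ is finite. Lemma \ref{lem:iter} yields $\Lambda(2y)\le C(K,B)y^*$, and it remains to take $y^*$ small.
\end{proof}

\begin{lem}\label{lem:ext}
Assume \eqref{boot} and let $\Lambda_j=\int_{I_j}\|U(t)\|_{L^\infty(r\ge t)}^4dt$. For large $\lambda$ we have $\Lambda_j\lesssim_A1$. Moreover, for every fixed $c>0$,
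\begin{equation}\label{small}
\beta_j:=\kappa(T)T^{1-\frac p4}\Lambda_j^{\frac p4}=o_j,\qquad\kappa(T)\Lambda_j^c=o_j.
\end{equation}
\end{lem}
\begin{proof}
Set $\Lambda(\rho)=\int_{I_j}\|U\|_{L^\infty(r\ge\rho t)}^4dt<\infty$. For $\frac12\le\rho'<\rho\le1$, apply \eqref{L4} and \eqref{cut} with a cutoff passing from $0$ to $1$ on $[\rho',\rho]$. In view of \eqref{loc},
$$
\Lambda(\rho)\le C2^{-\delta j}T^{\frac p4-1}\Lambda(\rho')^{\frac p4}+C(A)(\rho-\rho')^{-2}.
$$
The first term is at most $\frac18\Lambda(\rho')+C$ if $p<4$, or if $p=4$ and $j\ge j_0(K)$. In these cases Lemma \ref{lem:iter} gives $\Lambda_j\lesssim_A1$.

If $p=4$, we also have $\Lambda_j\to0$ as $\lambda\to\infty$ for each fixed $j$, uniformly in $u_0$ and $t_1$. Indeed, the rescaling preserves the $L^4_tL^\infty_r$ norm of $U$, and \eqref{loc} supplies the hypotheses of Lemma \ref{lem:quintic} with $B=B(A,j)$. Since $\kappa(T)=2^{-\delta j}T^{p/2-2}$, we obtain \eqref{small} in all cases.
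\end{proof}

Note that $\int_{I_j}\kappa(t)\|U(t)\|_{L^\infty(r\ge t)}^pdt\le\beta_j$.

\subsection{Energy estimate}
\begin{proof}[Proof of Proposition \ref{prop:E}]
Assume \eqref{boot}. Let $\chi_0=\chi$ and $\chi_1=\chi(\cdot-3)$, and put $Y_k=\chi_k(r/t)U$, extended by zero to $\R$. By \eqref{cut},
$$
(i\partial_t+\pr^2)Y_k=G+G_k+S_{\chi_k},\qquad k=0,1,
$$
where
\begin{align*}
G&=\kappa F(Y_1)+c_dr^{-2}Y_1,\\
G_k&=(\chi_k-\chi_1^{p+1})\kappa F(U)+c_d(\chi_k-\chi_1)r^{-2}U.
\end{align*}

\medskip\noindent\textbf{The data and the cutoff terms.}
The function $Y_k(\lambda)$ is the $L^2$-normalized dilate, by the factor $\lambda\ge1$, of $\chi_kr^\nu f_0+mg$, where $m=\chi(\cdot/8)$. For $\xi<0\le\eta$ we have $|\xi||\hat m(\xi-\eta)|\le|\widehat{m'}(\xi-\eta)|$. Hence
\begin{equation}\label{data}
\|Y_k(\lambda)\|_{H^s}+\|Y_k(\lambda)\|_*\lesssim1.
\end{equation}
This is the only place where the outgoing condition is used.

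The terms $G_k$ are supported in $t\le r\le5t$. So \eqref{loc} and \eqref{small} give
\begin{equation}\label{near}
\|G_k\|_{L^1(I_j;H^1)}\lesssim_A\beta_j+T^{-1}=o_j,\qquad\|S_{\chi_0}(t)\|_{L^2}\lesssim_At^{-1}.
\end{equation}
Since $\psi>0$ on the support $[4,5]$ of $\chi_1'$, we can write, with $y=r/t$,
$$
S_{\chi_1}=\frac2te^{ir^2/4t}\frac{\chi_1'(y)}{\psi(y)}h+\frac1{t^2}\Big(\chi_1''(y)+\frac{2\nu\chi_1'(y)}y\Big)U.
$$
Using \eqref{diff} and $\|h\|_{L^2(3t,6t)}\lesssim E^{1/2}$, we find
\begin{equation}\label{S1}
\|S_{\chi_1}(t)\|_{H^{1/2}}\lesssim t^{-1}\big(\|h\|_{\dot H^{1/2}}+E^{1/2}\big)+t^{-2}.
\end{equation}
In particular, $T^{1/2}\|S_{\chi_1}\|_{L^2(I_j;H^{1/2})}\lesssim_A1$.

\medskip\noindent\textbf{The term $G$.}
We have
$$
\|G(t)\|_{H^s}\lesssim\big(\kappa(t)\|U\|_{L^\infty(r\ge t)}^p+t^{-2}\big)\|Y_1\|_{H^s},
$$
and the coefficient has bounded integral by \eqref{small}. Gronwall's inequality and \eqref{data}--\eqref{S1} give
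\begin{equation}\label{Hs}
\|Y_1\|_{S^s(I_j)}\lesssim_A1+j.
\end{equation}
Let $B_j$ be the supremum of $\|Y_1(t)\|_*$ over $I_0\cup\dots\cup I_j$. It is finite because $u\in L^\infty_tH^1_x$. Decompose $1_{I_j}G=\sum_RG_{j,R}$, where $R=T,2T,4T,\dots$ and
$$
G_{j,R}=1_{I_j}\big(\chi(r/R)-\chi(r/2R)\big)G.
$$
We apply Proposition \ref{prop:nl} to each piece, after factoring out $\kappa(R)$ or $R^{-2}$. Note that $\kappa(R)=(T/R)^a\kappa(T)$ with $a>1$, and that $\kappa(R)R^{1-p/2}\le R^{-1}$. Therefore
\begin{equation}\label{far}
\begin{aligned}
\sum_R(R/T)^{1/2}[G_{j,R}]&\lesssim_A\beta_jB_j+(1+j)^5\big(T^{-3/4}+\kappa(T)\Lambda_j^c\big)\\
&=o_j(1+B_j).
\end{aligned}
\end{equation}
Duhamel's formula for $Y_1$ and Lemma \ref{lem:inh} now give
$$
B_j\le C(A)(1+j)+(1+B_j)\sum_{i\le j}o_i.
$$
For large $\lambda$ it follows that $B_j\lesssim_A1+j$. Hence the left side of \eqref{far} is $o_j$.

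\medskip\noindent\textbf{The flux.}
We have $h=L(t)Y_0$, and we use Duhamel's formula for $Y_0$ to estimate $\Phi_{[\lambda,t_1]}(Y_0)$. The free evolution of $Y_0(\lambda)$ contributes $O(1)$, independently of $A$, by Lemma \ref{lem:free} and \eqref{data}. The terms $G$ and $G_0$ contribute $\sum_jo_j$, by Lemma \ref{lem:inh}, \eqref{near} and \eqref{far}. Since $S_{\chi_0}(t')$ is supported in $[t',2t']$, \eqref{left} bounds its contribution by
$$
C(A)\Big(\int_\lambda^\infty t^{-3}\log^2(t/\lambda)\frac{dt}t\Big)^{1/2}\lesssim_A\lambda^{-3/2}.
$$
Thus
\begin{equation}\label{flux}
\int_\lambda^{t_1}\|\Pi_-h\|_{\dot H^{1/2}}^2\frac{dt}t\le C+o(1)\qquad\text{as }\lambda\to\infty,
\end{equation}
with $C$ independent of $A$.

For the last term in Lemma \ref{lem:id}, we claim that
$$
\|\kappa F(U)\|_{L^2(\{t\in I_j,\ r\ge3t\})}\lesssim_A(1+j)^{p+1}.
$$
If $p\le2$, the square of this norm is $O(\kappa(T)^2T^{1-p/2}\Lambda_j^{p/2})$, which is bounded. If $p>2$, we use $\kappa\le1$. On $r\ge5t$ we have $U=Y_1$, so \eqref{2p2} and \eqref{Hs} apply. On $3t\le r\le5t$, \eqref{loc} gives $|U|^{2p+2}\lesssim_A|U|^6$, whose integral is $O(\Lambda_j)$. This proves the claim.

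The mass bound gives $\|h\|_{H^{-1}}\lesssim1$, so $\|h\|_{L^2}\lesssim1+\|h\|_{\dot H^{1/2}}$. Consequently,
$$
\int_{I_j}\|h\|_{L^2}\|\psi(r/t)\kappa F(U)\|_{L^2}\frac{dt}t\lesssim_AT^{-1/2}(1+j)^{p+1}=o_j.
$$
We integrate Lemma \ref{lem:id} against $dt/t$ and use \eqref{flux}. The result is $\mathcal A(t_1)\le C_0+o(1)$, with $C_0$ independent of $A$. Choose $A=2C_0$, and then $\lambda_0$ large.
\end{proof}

\subsection{Morawetz and space-time estimates inside the cone}
Now fix $\lambda=\lambda_0$, so that constants may depend on $\lambda$, and let $I_j=[T,2T]$. Put $\zeta=1-\chi_1$ and $w=\zeta(r/t)v$. Then $\|w\|_{L^\infty_tH^1_x}\lesssim1$, and
$$
(i\partial_t+\Delta)w=\lambda^\delta F(w)+e,\qquad e=\lambda^\delta(\zeta-\zeta^{p+1})F(v)-r^{-\nu}S_{\chi_1}.
$$
The error $e$ is supported in $4t\le|x|\le5t$. By \eqref{loc}, its first term is $O(t^{-a})$ in $H^1$. Set
$$
b_j^2=\min_{I_j}E+T\|e\|_{L^2(I_j;H^{1/2})}^2+T^{-2}.
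$$
Proposition \ref{prop:E}, \eqref{S1} and $a>1$ imply
\begin{equation}\label{bj}
\sum_jb_j^2\lesssim1.
\end{equation}

\begin{lem}\label{lem:int}
There is a potential space in which $|w|^p$ is bounded on $I_j\times\R^d$, uniformly in $j$.
\end{lem}
\begin{proof}
Suppose first that $s_c<1$. We combine the Morawetz and radial Sobolev inequalities, as in \cite{BDSW}. The Lin--Strauss identity \cite{LS} with a truncated multiplier gives
\begin{multline*}
\frac d{dt}\operatorname{Im}\int\big(1-\chi(r/T)\big)\bar v\,\pr v\,dx\\
\ge c\int_{|x|\le T}\frac{|v|^{p+2}}{|x|}dx-\frac CT\int_{|x|\le2T}\big(|\nabla v|^2+|v|^2+|v|^{p+2}\big)dx.
\end{multline*}
Integrate over $I_j$ and use Proposition \ref{prop:E}. On $|x|\ge T$ simply use $|x|^{-1}\le T^{-1}$. We obtain $\int_{I_j}\int|w|^{p+2}|x|^{-1}dx\,dt\lesssim1$. Since $|x|^{(d-2)/2}|w|\lesssim\|\nabla w\|_{L^2}$, the function $w$ is bounded in $L^{r_0}_{tx}(I_j\times\R^d)$, where $r_0=p+2+\frac2{d-2}$.

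Interpolate this bound, with a small weight $\theta>0$, with the bound in $L^\infty_tL^\rho_x$. Choose $\rho$ so that the resulting space $L^{p\alpha}_tL^{p\beta}_x$ satisfies $\frac2\alpha+\frac d\beta=2$. This is possible because $\rho\to\frac{dp}2\in(2,\frac{2d}{d-2})$ as $\theta\to0$.

Now let $s_c=1$. Multiplying $w$ and $e$ by a fixed constant, we may ignore the factor $\lambda^\delta$. Let $L_0,\eta_0$ be given by Lemma \ref{lem:crit}, where $E_0-1$ is our bound for $\|\nabla w\|_{L^\infty_tL^2_x}$. Suppose that $J\subset I_j$ is an interval with $\|w\|_{\mathcal Z(J)}=L_0+1$. We claim that
$$
\eta:=T^{1/2}\|e\|_{L^2(J;H^{1/2})}\gtrsim1.
$$
By Lemma \ref{lem:pot} and \eqref{dls}, $\nabla w$ is bounded in $L^{2(d+2)/d}_{tx}(J\times\R^d)$. Let $w_1$ solve $(i\partial_t+\Delta)w_1=e$ and vanish at the left endpoint of $J$. By \eqref{dls}, $\nabla w_1$ is $O(\eta)$ in the admissible norms with $q>2$. Hence $\|w_1\|_{\mathcal Z(J)}\lesssim\eta$ by Sobolev's inequality.

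The function $w-w_1$ solves \eqref{NLS} with error $F(w)-F(w-w_1)$. With $p_1=\min\{1,p\}$, the gradient of this error is bounded by a constant times
$$
(|w|+|w_1|)^p|\nabla w_1|+|w_1|^{p_1}(|w|+|w_1|)^{p-p_1}|\nabla w|.
$$
For $\eta\le1$ this is $O(\eta^{p_1})$ in $L_{tx}^{2(d+2)/(d+4)}$. If $\eta$ were small, Lemma \ref{lem:crit} would give $\|w\|_{\mathcal Z(J)}\le L_0+O(\eta)$, a contradiction. This proves the claim.

By \eqref{bj}, $I_j$ contains only $O(1)$ disjoint intervals of this kind. So $\|w\|_{\mathcal Z(I_j)}\lesssim1$, which bounds $|w|^p$ in $L^{(d+2)/2}_{tx}$.
\end{proof}

\begin{cor}\label{cor:int}
On $[\lambda,\infty)\times\R^d$ we have $\|w\|_{\mathcal Z}+\|Dw\|_{L_{tx}^{2(d+2)/d}}\lesssim1$.
\end{cor}
\begin{proof}
The operator $tD$ commutes with $i\partial_t+\Delta$. By gauge invariance, $|DF(w)|\lesssim|w|^p|Dw|$. Moreover, $\|De\|_{H^{-1/2}}\lesssim\|e\|_{H^{1/2}}$ and $\|Dw\|_{L^2}\lesssim E^{1/2}+t^{-1}$.

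Apply Lemma \ref{lem:pot} to $tDw$ on $I_j$, starting from a time at which $E$ is minimal. By Lemma \ref{lem:int} and \eqref{dls}, $\|Dw\|_{L^q_tL^r_x(I_j\times\R^d)}\lesssim b_j$ for admissible pairs with $q>2$. These bounds can be summed by \eqref{bj}. The bound in $\mathcal Z$ follows from $|\nabla|w||\le|Dw|$ and Sobolev's inequality.
\end{proof}

\subsection{The proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the original variables and to the original $s$. Assume first that $u_0\in H^2$.

Proposition \ref{prop:E} with $\lambda=\max\{\mu,\lambda_0\}$, together with \eqref{loc}, gives \eqref{main2}. Let $\Omega=\{t\ge0,\ |x|\le1+\lambda_0t\}$. By \eqref{small},
\begin{equation}\label{out}
\int_0^\infty(1+\lambda_0t)^{-a}\big\||x|^\nu u(t)\big\|_{L^\infty(|x|\ge1+\lambda_0t)}^p\,dt\lesssim1.
\end{equation}
Hence $|u|^p$ is bounded in $L^1_tL^\infty_x$ outside $\Omega$.

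By Corollary \ref{cor:int}, $\|u\|_{\mathcal Z(\Omega)}\lesssim1$. Interpolating with $L^\infty_tL^2_x$, with weight $s_c$ on $\mathcal Z$, we see that $1_\Omega|u|^p$ is bounded in a potential space. So Lemma \ref{lem:pot} bounds every admissible norm of $u$ on $[0,\infty)$. Now interpolate between $L^{2(d+2)/d}_{tx}$ and $\mathcal Z$, and use $|\nabla v|\le|Dw|+|v|$ on $r\le t$. We get
\begin{equation}\label{in}
\|u\|_{L^2_tL_x^{\frac{2d}{d-2}}}+\|u\|_{L_{tx}^{\frac{p(d+2)}2}(\Omega)}+\|\nabla u\|_{L_{tx}^{\frac{2(d+2)}d}(\Omega)}\lesssim1.
\end{equation}

Next, let $u,\tilde u$ be any two solutions in $C_tL^2_x$, radial or not, for which the last two norms in \eqref{main1} are finite on a time interval starting at $0$. Lemma \ref{lem:pot} gives on that interval
\begin{equation}\label{Lip}
\|u-\tilde u\|_{L^\infty_tL^2_x\cap L^2_tL_x^{2d/(d-2)}}\lesssim\|u(0)-\tilde u(0)\|_{L^2},
\end{equation}
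with a constant depending only on those norms. This proves uniqueness.

For general $u_0$, truncate the frequencies of $f_0$ and $g$ in \eqref{rep}. This produces $H^2$ data which are bounded in $X^s_8$ and converge to $u_0$ in $L^2$. By \eqref{Lip} their solutions converge, and the nonlinearities converge in $L^1_tL^2_x+L_{tx}^{2(d+2)/(d+4)}$. The limit $u\in C_tL^2_x$ solves \eqref{NLS}. It inherits \eqref{main2}, \eqref{out} and \eqref{in} by lower semicontinuity. In particular, \eqref{Lip} gives the Lipschitz bound in (3).

Applying \eqref{Lip} to $u$ and its translate $u^z$, we obtain
$$
\sup_{t\ge0}\|u(t)-u^z(t)\|_{L^2}\lesssim\|u_0-u_0^z\|_{L^2}.
$$
For $s>0$, this and \eqref{diff} bound $u$ in $L^\infty_tH^s_x$. Dominated convergence in \eqref{diff} gives continuity in time. If $u_{0,n}\to u_0$ in $H^s$ within the ball, then the majorants $\|u_{0,n}-u_{0,n}^z\|_{L^2}$ converge in $L^2(|z|^{-d-2s}dz)$. The same argument then gives $u_n\to u$ in $L^\infty_tH^s_x$. This proves (1)--(3).

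For (4), let $t\ge1$. By \eqref{main2}, $\|\nabla u(t)\|_{L^2(|x|\le2\rho)}\lesssim\rho/t$ for $\rho\ge1+\lambda_0t$. Summing over dyadic annuli and using $a>1$, we find that $\|\nabla F(u(t))\|_{L^2(|x|\ge1+\lambda_0t)}$ is bounded by a constant times the integrand of \eqref{out}. Together with \eqref{in}, this shows that
$$
F(u),\ \nabla F(u)\in\big(L^1_tL^2_x+L_{tx}^{\frac{2(d+2)}{d+4}}\big)([1,\infty)\times\R^d).
$$
Hence $e^{-it\Delta}u(t)$ has a limit $u^+$ in $L^2$, and $u^+\in H^s$ by \eqref{main1}. By the Strichartz estimates,
$$
u(t)-e^{it\Delta}u^+=i\int_t^\infty e^{i(t-t')\Delta}F(u(t'))\,dt'\to0\quad\text{in }H^1.
$$
The backward statement follows by considering $\overline{u(-t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By scaling it suffices to take $\varepsilon=8$ and to prove the divergence on an arbitrary fixed interval $[0,t_*]$. For a Schwartz function $g$ with spectrum in $[0,\infty)$, set
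$$
\Gamma(g)=\int_0^\infty e^{-it\pr^2}F(e^{it\pr^2}g)\,dt.
$$
The integrand is $O((1+t)^{-p/2})$ in $L^2$, so the integral converges.

We claim that $\Pi_-\Gamma(g)\ne0$ for some $g$. Otherwise, replacing $g$ by $e^{i\tau\pr^2}g$ and differentiating in $\tau$, we get $\Pi_-F(g)=0$ for all such $g$. Differentiating this at $g$ in the directions $g_1$ and $ig_1$ gives $\Pi_-(|g|^{p-2}g^2\overline{g_1})=0$. The choice $g_1=e^{iMr}g$ with $M\to+\infty$ forces $F(g)=0$, which is absurd.

Fix such a $g$. We can choose $c>0$ and $b$ with $\hat b\in C_c^\infty(-\infty,0)$ such that
$$
\langle\Gamma(g),b\rangle\ne0,\qquad20+2c\xi\in[\tfrac52,\tfrac72]\quad\text{on }\supp\hat b.
$$
Fix $\sigma\in(s,s_p)$, and put
$$
g_N(r)=N^{\frac12-\sigma}g(N(r-20)),\qquad u_N(0)=\chi(r/8)r^{-1}g_N.
$$
These data tend to zero in $X^s_8$. Let $t_N=c/N$ and $\gamma_N=N^{\frac p2-2-(p+1)\sigma}$. The inequality $\sigma<s_p$ says exactly that $N\gamma_N\to\infty$.

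Suppose that $\|\nabla u_N(t)\|_{L^2(|x|\le4)}$ stays bounded on $[0,t_*]$ along a subsequence. Then $Y=\chi(r)ru_N$ satisfies
$$
(i\partial_t+\pr^2)Y=\omega F(Y)+O_{L^\infty_tL^2_r}(1),\qquad Y(0)=g_N+O_{L^2}(N^{-1}),
$$
where $\omega=r^{-p}1_{r\ge1}$. Let $Y^0=e^{it\pr^2}g_N$. On $[0,t_N]$, the Strichartz estimates and a continuity argument give $\|Y\|_{S^0}\lesssim N^{-\sigma}$. Hence
$$
\|F(Y)-F(Y^0)\|_{L^1_tL^2_r}\lesssim N^{-p\sigma}\|Y-Y^0\|_{L^\infty_tL^2_r}.
$$
By scaling, $\|F(Y^0)\|_{L^1_tL^2_r}\lesssim\gamma_N$. Duhamel's formula then gives $\|Y-Y^0\|_{L^\infty_tL^2_r}\lesssim\gamma_N$, so $F(Y)-F(Y^0)=o(\gamma_N)$ in $L^1_tL^2_r$.

We pair Duhamel's formula with the free wave $\varphi(t)=e^{it\pr^2}\big[N^{1/2}b(N(\cdot-20))\big]$, which is orthogonal to $Y^0(t)$. By rescaling and dominated convergence,
$$
\langle Y(t_N),\varphi(t_N)\rangle=-i\,20^{-p}\gamma_N\langle\Gamma(g),b\rangle+o(\gamma_N).
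$$
On the other hand, non-stationary phase shows that $\varphi(t_N)$ is $O(N^{-1})$ in $L^2$ outside $[\frac94,\frac{15}4]$. Also $\|\varphi(t_N)\|_{H^{-1}}\lesssim N^{-1}$. Since $Y(t_N)$ is bounded in $L^2(\R)\cap H^1(2,4)$, the left side is $O(N^{-1})$. This contradicts $N\gamma_N\to\infty$.
\end{proof}

\end{document}
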